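\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title[Complete metrics with uniformly positive Q-curvature]{Complete conformal metrics with uniformly positive Q-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For even $n$, we prove that $\R^n$ carries a complete conformal metric with Q-curvature at least $1$ if and only if $n\equiv2\pmod 4$ and $n\geq6$. Nothing is assumed about the total Q-curvature or the scalar curvature. In these dimensions, every conformal class on every noncompact connected manifold contains a complete metric whose Q-curvature lies between any two given continuous functions $0<f_1<f_2$. We also determine which positive functions on $\R^n$ are, up to a diffeomorphism, Q-curvatures of complete conformal metrics, except for functions constant near infinity when $n=6,10,\dots$.
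\end{abstract}
\maketitle

\section{Introduction}

Completeness limits the amount of positive curvature that an open surface can carry. The Gaussian curvature cannot have a positive lower bound, by the Bonnet--Myers theorem, and its integral is controlled by the inequality of Cohn-Vossen \cite{CV} and Huber \cite{Huber}. These facts underlie the description of the curvature functions of complete planes by Kazdan and Warner \cite{KW74}, as well as the work of Aviles \cite{Aviles}, McOwen \cite{McOwen} and Cheng--Lin \cite{ChengLin} within the Euclidean conformal class.

This paper concerns the corresponding question for Q-curvature in even dimensions $n$. The Q-curvature of $g=e^{2u}|dx|^2$ is given by
\begin{equation}\label{eq:Q}
(-\Delta)^{\frac n2}u=Q_ge^{nu}\quad\text{on }\R^n,
\end{equation}
and $g$ has \emph{finite total Q-curvature} if the right-hand side is integrable. Li and Ma \cite{LiMa} proved that a smooth function $f$, positive somewhere and of order $O(|x|^{-l})$ with $l>\frac n2$, is the Q-curvature of a complete metric of this kind. In the other direction, Li \cite[Theorems 1.4 and 1.5]{Li24} showed that no complete conformal metric \emph{of finite total Q-curvature} has $Q_g=f$ if
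\begin{equation}\label{eq:Li}
f\geq1\ \text{ near infinity},\qquad\text{or}\qquad f>0\ \text{ and }\ x\cdot\nabla f\geq-\tfrac n2f .
\end{equation}
For $n=2$ the finiteness is automatic. For $n\geq4$ it is a hypothesis on the unknown metric, so these results leave open whether any positive function fails to be the Q-curvature of a complete conformal metric. The answer to the Bonnet--Myers question turns out to depend on $n$ modulo $4$.

\begin{theorem}\label{thm:main}
Let $n\geq2$ be even. There is a complete metric $g=e^{2u}|dx|^2$ on $\R^n$ with $Q_g\geq1$ if and only if $n\equiv2\pmod4$ and $n\geq6$. There is one with $Q_g\leq-1$ if and only if $n\equiv0\pmod4$.
\end{theorem}

The existence part holds on all open manifolds and in a much stronger form.

\begin{theorem}\label{thm:flex}
Let $(M,g_0)$ be a connected noncompact Riemannian manifold without boundary, of even dimension $n\geq4$. Let $0<f_1<f_2$ be continuous functions on $M$.
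\begin{enumerate}
\item If $n\equiv2\pmod4$, there is a smooth complete metric $g=e^{2u}g_0$ with $f_1<Q_g<f_2$.
\item If $n\equiv0\pmod4$, there is a smooth complete metric $g=e^{2u}g_0$ with $Q_g<-f_1$.
\end{enumerate}
\end{theorem}

For instance, every conformal class on an open six-manifold contains a complete metric with $1<Q_g<1+\varepsilon$. More generally, in dimensions $6,10,\dots$ the Q-curvatures of complete metrics in any conformal class are dense among positive functions in the Whitney $C^0$ topology. Hence no rate of growth or decay can by itself be an obstruction.

The nonexistence part is contained in the next theorem. As in \cite{CQY}, a metric of finite total Q-curvature is called \emph{normal} if
\[
u(x)=\frac{2}{(n-1)!|\Sph^n|}\int_{\R^n}\log\frac{|y|}{|x-y|}\,Q_g(y)e^{nu(y)}dy+C .
\]

\begin{theorem}\label{thm:rigid}
Let $g=e^{2u}|dx|^2$ be a smooth complete metric on $\R^n$, with $n\geq4$ even.
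\begin{enumerate}
\item If $n\equiv0\pmod4$, then $\liminf_{|x|\to\infty}Q_g\leq0$.
\item If $n\equiv2\pmod4$, then $\sup Q_g\geq0$.
\item Let $n=4$, and suppose that for every $\delta>0$ we have $Q_g\geq e^{-\delta|x|^2}$ near infinity. Then $g$ has finite total Q-curvature, is normal, and satisfies $\int_{\R^4}Q_ge^{4u}dx\leq8\pi^2$.
\end{enumerate}
\end{theorem}

The Gaussian rate in (3) is optimal; see Remark \ref{rem:sharp}. Either condition in \eqref{eq:Li} gives $f\geq c|x|^{-n/2}$ near infinity, so in dimension four both obstructions hold for all complete metrics. Combined with \cite{LiMa}, this shows that $(1+|x|^2)^{-l/2}$ is the Q-curvature of a complete conformal metric on $\R^4$ exactly when $l>2$.

These results lead to a theorem of Kazdan--Warner type. Call $f$ \emph{realizable} if $f\circ\varphi$ is the Q-curvature of a complete metric $e^{2u}|dx|^2$ for some diffeomorphism $\varphi$ of $\R^n$.

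\begin{theorem}\label{thm:KW}
Let $f$ be a positive smooth function on $\R^n$, with $n\geq4$ even.
\begin{enumerate}
\item If $n\equiv0\pmod4$, then $f$ is realizable if and only if $\inf f=0$.
\item If $n\equiv2\pmod4$ and $f$ is not constant near infinity, then $f$ is realizable.
\end{enumerate}
\end{theorem}

We do not know whether $Q_g$ can be exactly constant in Theorem \ref{thm:flex}(1), nor whether it can be bounded when $f_1\equiv1$ in Theorem \ref{thm:flex}(2).

Earlier theorems of Bonnet--Myers or Cohn-Vossen type for Q-curvature assume finite total Q-curvature or a lower bound on the scalar curvature $R_g$; see \cite{CQY,Li24,LWX,JLW,Li26}. In particular, Jiang, Li and Wang \cite{JLW} proved that a complete four-manifold with $Q_g\geq1$ and $R_g\geq0$ is compact. The existence result closest to Theorem \ref{thm:flex} is \cite[Theorem 1.1]{Li26}, which gives a complete metric with $Q_g>0$ on any open four-manifold. There the conformal class is not prescribed and no uniform lower bound is obtained. The parity of $n/2$ is known to govern the blow-up of radial solutions of \eqref{eq:Q}, and it appears in the study of incomplete metrics of finite volume by Martinazzi \cite{Mar} and Huang--Ye \cite{HY}; see also \cite{FF}.

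Here is the idea of the construction. The metric is extended over larger and larger compact sets, and each step adds a thin wall that takes a definite length to cross. We subtract from $u$ a large multiple of a function $V$ that vanishes on the old set and on the wall, and satisfies $V>0$ and $\Delta^{n/2}V>0$ between them. The maximum principle forbids such a function when $n=2$. For $n\geq4$ it exists if the wall is suitably shaped. This produces a very large Q-curvature of sign $(-1)^{n/2-1}$. When the sign is positive, we bring the curvature down to the prescribed size by concentrating it in many round bubbles, placed at the nodes of a quadrature formula.

The use of an exhaustion by barriers is modeled on the Runge type constructions of complete minimal surfaces that began with \cite{JX}. Two-sided approximate prescription was studied for scalar curvature by Lohkamp \cite{Lohkamp}. Bubble gluing for Liouville equations goes back to \cite{BP}, but here the bubbles need not be in equilibrium. For the nonexistence results, we either find a ray of finite length by a sublevel set estimate, or apply Huber's theorem to the restriction of the metric to a plane.

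Section \ref{sec:barrier} constructs the function $V$ and the wall. The extension theorem is proved in Section \ref{sec:runge}, and Theorem \ref{thm:rigid} in Section \ref{sec:BM}. Section \ref{sec:proofs} completes the proofs of Theorems \ref{thm:main}, \ref{thm:flex} and \ref{thm:KW}.

\section{Barrier functions}\label{sec:barrier}

Throughout, $n=2m\geq4$ and $\Lambda=(n-1)!|\Sph^n|$. We fix a smooth function $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$.

In this section and the next, $(M,g_0)$ is as in Theorem \ref{thm:flex}. Distances $d$, gradients and integrals refer to $g_0$. Let $Q_0$ be the Q-curvature of $g_0$ and $P$ its critical GJMS operator \cite{GJMS,Branson,GZ}. We use only that $P$ is a formally self-adjoint differential operator with principal part $(-\Delta)^m$, and that the Q-curvature of $e^{2u}g_0$ is
\[
Q[u]=e^{-nu}(Q_0+Pu).
\]
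Put $L=(-1)^mP$, so that $L$ has principal part $\Delta^m$.

\begin{defn}
A set $K\subset M$ is \emph{admissible} if it is a nonempty compact $n$-dimensional submanifold with smooth boundary, possibly disconnected, and no component of $M\setminus K$ is relatively compact.
\end{defn}

An admissible set remains admissible if we attach an exterior collar or add a small disjoint closed ball. Any compact smooth domain becomes admissible once the relatively compact components of its complement are filled in.

\begin{lemma}\label{lem:V}
Let $K$ and $D$ be admissible with $K\subset\Int D$, and let $D'$ be $D$ with an exterior collar attached. There are an admissible set $\Omega$, with $D\subset\Int\Omega$ and $\Omega\subset\Int D'$, and a function $V\in W^{n,\infty}$ on a neighborhood of $\Omega$ such that:
\begin{enumerate}
\item $V=0$ on $K$, and $V$ is smooth outside $K$ up to $\partial K$. Near $K$ it is comparable to $d(\cdot,K)^n$, and $|\nabla V|\leq Cd(\cdot,K)^{n-1}$.
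\item $V>0$ on $\Int\Omega\setminus K$, while $V=0$ and $\nabla V\neq0$ on $\partial\Omega$.
\item $LV\geq c>0$ on $\Omega\setminus K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the collar with $\partial D\times[0,3]$, and write $\cC_I=\partial D\times I$.

\emph{Step 1: a function satisfying (1) and (3).} Take a Morse function $\phi$ on $M\setminus\Int K$ that is positive off $\partial K$ and vanishes on $\partial K$ with nonzero gradient. It has finitely many critical points in $D'$. Since $K$ is admissible, they can be joined to $M\setminus D'$ by disjoint arcs in $M\setminus K$ that avoid the other critical points. After composing $\phi$ with a diffeomorphism supported near these arcs, we may assume that $\nabla\phi\neq0$ on $D'\setminus\Int K$.

As in the proof of \cite[Theorem 1.1]{Li26}, we compose $\phi$ with a rapidly growing function. Set $V_0=\sum_{j\geq n}(\lambda\phi)^j/j!$ outside $K$ and $V_0=0$ on $K$. For large $\lambda$,
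\[
LV_0\geq\big(\lambda^n|\nabla\phi|^n-C\lambda^{n-1}\big)e^{\lambda\phi}\geq1\quad\text{on }D'\setminus K .
\]

\emph{Step 2: making it negative near $\partial D'$.} In $\R^k$ we have $\Delta|x|^{-s}=s(s+2-k)|x|^{-s-2}$. Since $n\geq4$, it follows that
\begin{equation}\label{eq:powers}
\Delta^m|x|^{3-n}=-c|x|^{3-2n}\ \text{ in }\R^n,\qquad
\Delta^m|y|^{\frac72-n}=-c'|y|^{\frac72-2n}\ \text{ in }\R^{n-1},
\end{equation}
away from the origin, with $c,c'>0$. For $p\in\cC_{[1,2]}$ put $H_p=\zeta(d(\cdot,p)/r_0)\,d(\cdot,p)^{3-n}$. Here $r_0$ is fixed so small that $H_p$ is smooth off $p$ and supported in $\cC_{(1/2,5/2)}$. By \eqref{eq:powers} in normal coordinates,
\[
-LH_p\geq c\,d(\cdot,p)^{3-2n}-C\quad\text{on }D'\setminus\{p\},
\]
uniformly in $p$.

Let $S$ be a maximal $\delta$-separated subset of $\cC_{[1,2]}$, so that $\#S\leq C\delta^{-n}$. Let $\chi$ be a smooth function equal to $0$ on $D\cup\cC_{[0,1]}$ and to $1$ on $\cC_{[2,3]}$. For $\theta\in(0,\frac12)$ define
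\[
V_1=(1-\theta-2\chi)V_0-\delta^{n+\frac12}\sum_{p\in S}H_p .
\]
Away from $K\cup S$, we have $LV_1\geq\frac12-C\delta^{1/2}$ on $D\cup\cC_{[0,1]}$ and $LV_1\geq c\delta^{\frac72-n}-C$ on $\cC_{[1,2]}$. Fix $\delta$ so that both bounds exceed $\frac14$. By Sard's theorem, we may then choose $\theta$ so that $0$ is a regular value of $V_1$ on $\cC_{[0,3]}\setminus S$. The set
\[
Y=S\cup\{x\in\cC_{[0,3]}:V_1(x)\leq0\}
\]
is a compact $n$-manifold with boundary. It contains $\cC_{[2,3]}$ and misses $\cC_{[0,1/2]}$, and $LV_1\geq\frac14$ on $D'\setminus(K\cup Y)$.

\emph{Step 3: connecting the components of $Y$.} In each component of $\cC_{(0,3)}$, choose a smooth embedded closed curve that is transversal to $\{V_1=0\}$ and meets all components of $Y$ lying there. Let $\gamma$ be the union of these curves. Every component of $Y\cup\gamma$ then meets $\partial D'$.

Take a function $H$ that equals $V_0$ near $D$, equals $d(\cdot,\gamma)^{\frac72-n}$ near $\gamma$, and is smooth and positive on $\cC_{[0,3]}\setminus\gamma$. By \eqref{eq:powers} in Fermi coordinates, $LH\to-\infty$ at $\gamma$. Thus $LH$ is bounded above. The function $\Phi=V_1^+/H$ extends continuously to $\cC_{[0,3]}$, has zero set $Y\cup\gamma$, and equals $1-\theta$ on $\partial D$.

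We claim that $\Phi$ has no critical value in $(0,\varepsilon]$ if $\varepsilon$ is small. Otherwise there are points $x_j\to x$ with $0<\Phi(x_j)\to0$ and
\[
\nabla\log V_1(x_j)=\nabla\log H(x_j).
\]
If $x\notin\gamma$, then $V_1(x)=0$, and only the left-hand side is unbounded. If $x\in\gamma$ and $V_1(x)>0$, only the right-hand side is unbounded. If $x\in\gamma$ and $V_1(x)=0$, the Fermi coordinate field tangent to $\gamma$ annihilates $H$ near $x$, but by transversality it does not annihilate $V_1$. Each case is contradictory, which proves the claim.

For small $\varepsilon$, set $V=V_1-\varepsilon H$ and $\Omega=D\cup\{\Phi\geq\varepsilon\}$. Then (1)--(3) hold. On each component of $\{\Phi<\varepsilon\}$, the function $\Phi$ attains its minimum, and this minimum is $0$ by the claim. So the component meets $Y\cup\gamma$, and hence it meets $\partial D'$. As $D'$ is admissible, so is $\Omega$.
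\end{proof}

Next we place a wall just outside $\partial\Omega$. From now until the end of Section \ref{sec:runge}, $A$ is a large parameter. Constants are independent of $A$, and $o(1)$ denotes a quantity tending to zero uniformly as $A\to\infty$.

Let $W_A$ be the part of $\{|V|\leq2A^{-1/2}\}$ that lies in a fixed thin neighborhood of $\partial\Omega$. Put $\xi=\zeta(A^{1/2}V)$ on $W_A$ and $\xi=0$ on $\Omega\setminus W_A$.

\begin{lemma}\label{lem:wall}
Fix a smooth function $f>0$ and a number $\eta\in(0,\frac12]$. Let $h=h_A$ be smooth on $W_A$, with
\begin{equation}\label{eq:hwall}
|\nabla^j(h+AV)|\leq CA^{j/n},\qquad0\leq j\leq n .
\end{equation}
Define
\[
\Theta=\frac{fe^{nh}}{(nA|\nabla V|)^n},\qquad K_A=\Omega\cup\{x\in W_A:\Theta(x)\leq\eta\}.
\]
For large $A$, the set $K_A$ is $\Omega$ with an exterior collar attached, and
\begin{equation}\label{eq:LTheta}
L(\xi\Theta)=(\xi+o(1))fe^{nh}\quad\text{on }W_A .
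\end{equation}
If $u\geq h-1$ on $K_A\setminus\Omega$, then every curve from $\Omega$ to $\partial K_A$ has length at least $(\eta/\max_{D'}f)^{1/n}$ in the metric $e^{2u}g_0$.
\end{lemma}

\begin{proof}
Write $\Theta=\Psi e^{-nAV}$. Then $|\nabla^j\Psi|\leq CA^{j/n}\Psi$ and $|\nabla^j\xi|\leq CA^{j/2}$ for $j\leq n$. The leading term of $L(\xi\Theta)$ is therefore $\xi(nA|\nabla V|)^n\Theta$, and all other terms are $O(A^{n-1/2}\Theta)$. This gives \eqref{eq:LTheta}.

Next, $\nabla\log\Theta=-nA\nabla V+O(A^{1/n})$, so $\Theta$ has positive derivative along the gradient lines of $-V$. It is $O(A^{-n})$ on $W_A\cap\Omega$, and it tends to infinity on $\{V=-2A^{-1/2}\}$. This proves the assertion about $K_A$. Finally,
\[
e^h=(n+o(1))f^{-1/n}|\nabla\Theta^{1/n}| .
\]
Across the collar, $\Theta^{1/n}$ changes by $\eta^{1/n}-o(1)$. Since $n/e>1$, the length bound follows.
\end{proof}

\section{A Runge type extension theorem}\label{sec:runge}

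Fix $f_1$ and $f_2$ as in Theorem \ref{thm:flex}. We call $u\in C^\infty(M)$ \emph{good on $K$} if, at every point of $K$,
\[
f_1<Q[u]<f_2\quad(m\text{ odd}),\qquad\qquad Q[u]<-f_1\quad(m\text{ even}).
\]
This is an open condition. By prescribing the $n$-jet of $u$ at a point, we can make $u$ good on a small ball around that point. The goal of this section is the following result.

\begin{theorem}\label{thm:step}
For every compact set $N\subset M$ there is $\ell>0$ with the following property. Let $K$ and $D$ be admissible, with $K\subset\Int D$ and $D\subset\Int N$, and let $u_0$ be good on $K$. Then there are an admissible set $K'$, with $D\subset\Int K'$ and $K'\subset\Int N$, and a function $u$, good on $K'$, such that:
\begin{enumerate}
\item $u=u_0$ on $K$;
\item every curve from $D$ to $\partial K'$ has length at least $\ell$ in the metric $e^{2u}g_0$.
\end{enumerate}
\end{theorem}

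It is essential that $\ell$ does not depend on $K$, $D$ or $u_0$. Denote the given set $K$ by $K^\circ$, and enlarge $K$ by a thin collar on which $u_0$ is still good. It suffices to obtain $u=u_0$ on $K^\circ$.

The case of even $m$ needs only Section \ref{sec:barrier}. Until the proof of Theorem \ref{thm:step} below, we assume that $m$ is odd. Thus $P=-L$ and $n\geq6$.

\subsection*{The Green function}
Embed a neighborhood of $N$ isometrically in a closed connected manifold $\hat M$, and let $\omega_1,\omega_2,\dots$ be a basis of the finite-dimensional kernel of $P$ on $\hat M$. Choose a finite subset of $\hat M\setminus(\partial K\cup\partial D)$ on which the $\omega_j$ are linearly independent. Choose $D'\subset\Int N$ so that its collar misses this set. Add to $K$ a small ball around each of the chosen points that lies in $D\setminus K$, changing $u_0$ so that it is good on these balls.

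There are now smooth functions $e_j$, compactly supported in $\Int K\cup(\hat M\setminus D')$, with $\int e_i\omega_j=\delta_{ij}$. Put $\cR\sigma=\sum_j(\int\sigma\omega_j)e_j$ and $G=P^{-1}(1-\cR)$, where $P^{-1}$ is the generalized inverse. Then
\[
PG=1-\cR .
\]
The operator $G$ is a classical pseudodifferential operator of order $-n$, with the principal symbol of $(-\Delta)^{-m}$. Hence its kernel satisfies
\begin{equation}\label{eq:Green}
\begin{gathered}
G(x,y)-\frac2\Lambda\log\frac1{d(x,y)}\in C(\hat M\times\hat M),\\
|\nabla_x^i\nabla_y^jG(x,y)|\leq C_{ij}\,d(x,y)^{-i-j}\qquad(i+j\geq1);
\end{gathered}
\end{equation}
see \cite[Chapter VI]{Stein} for such kernel estimates.

Fix $\eta\in(0,\frac12]$, depending only on $N$, $f_1$ and $f_2$, such that $e^{n\eta}\frac{f_1+f_2}2<f_2$ on $N$. Choose a smooth function $f$ with
\begin{equation}\label{eq:f}
f_1<f<f_2,\qquad f=Q[u_0]\ \text{ on }K,\qquad f\leq\tfrac12(f_1+f_2)\ \text{ outside }D .
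\end{equation}
Take $\Omega$ and $V$ from Lemma \ref{lem:V}. Let $\Omega^+\subset\Int D'$ be $\Omega$ with a thin collar on which $LV>0$, and let $X=\Omega^+\setminus\Int K$. We shall replace the density
\[
\kappa=(A\,LV+Q_0+Pu_0)\mathbf 1_X
\]
by a sum of bubbles. Put
\[
a=A^{-1/n},\qquad s=\log(1/a),\qquad\tau=\frac1{8n}.
\]

\subsection*{Cells and nodes}
By the theorem of Seymour and Zaslavsky \cite{SZ} on averaging sets, there are distinct points $z_1,\dots,z_k\in(0,1)^n$ such that
\begin{equation}\label{eq:quad}
\frac1k\sum_{i=1}^kp(z_i)=\int_{[0,1]^n}p\,dz\qquad\text{for all polynomials $p$ of degree}\leq2n .
\end{equation}
Applying this to $p^2$ shows that no nonzero polynomial of degree at most $n$ vanishes at all the $z_i$.

Triangulate $X$ smoothly, with $\partial\Omega$ as a subcomplex, and cut each simplex barycentrically into $n+1$ cubes. Parametrize each cube by $[0,1]^n$ so that $LV\,dv_{g_0}$ becomes a constant multiple $v$ of Lebesgue measure. This is achieved by the triangular map formed from the successive conditional distribution functions. These choices do not depend on $A$.

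Divide each cube into $q^n$ congruent \emph{cells}, where $q=\lfloor(Av/(k\Lambda))^{1/n}\rfloor$. Every cell $T$ has diameter comparable to $a$ and volume comparable to $a^n$, and
\begin{equation}\label{eq:cellmass}
A\int_TLV=k\Lambda+O(a).
\end{equation}
Identify $T$ affinely with $[0,1]^n$. The points corresponding to $z_1,\dots,z_k$ are the \emph{nodes} of $T$. We enumerate the nodes of all cells as $x_i$, and write $d_i=d(\cdot,x_i)$. There are $O(A)$ nodes. They lie at distance at least $ca$ from each other and from all cell boundaries, and hence also from $K$ and $W_A$.

By Lemma \ref{lem:V}(1) and (2), if $x\in\Omega\setminus W_A$ and $AV(x)\leq s^2$, then
\begin{equation}\label{eq:shallow}
d(x,K)\leq Cas,\qquad\operatorname*{osc}_{B(x,2a^{1+\tau})}AV\leq Cs^{n-1}a^\tau=o(1).
\end{equation}

\subsection*{Bubbles}
To each node $x_i\in\Omega$ we attach a parameter $\lambda_i$ and a scale $\epsilon_i$:
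\begin{equation}\label{eq:box}
\tfrac12t_i\leq\lambda_i\leq2t_i,\quad\text{where }t_i=AV(x_i)+s,\qquad\qquad\epsilon_i=ae^{-\lambda_i}.
\end{equation}
For nodes outside $\Omega$ we put $\epsilon_i=a^2$. Call a node \emph{deep} if it lies in $\Omega$ and $AV(x_i)>s^2$. Set $r_i=A\epsilon_i$ for deep nodes and $r_i=a^{1+\tau}$ for all others. In every case,
\begin{equation}\label{eq:scales}
\epsilon_i\leq a^{3/2},\qquad r_i\leq a^{1+\tau},\qquad a^{-1/4}\leq r_i/\epsilon_i\leq e^{3s^2}.
\end{equation}
The balls $B_i=B(x_i,2r_i)$ are disjoint, and each lies in its own cell. Define
\[
\zeta_i=\zeta(d_i/r_i),\qquad U_i=(n-1)!\Big(\frac{2\epsilon_i}{\epsilon_i^2+d_i^2}\Big)^n,\qquad b_i=\frac\Lambda2\,\frac{\zeta_iU_i}{\int\zeta_iU_i}.
\]
The Euclidean integral of $U_i$ is $\Lambda$, so $2b_i=(1+O(a))\zeta_iU_i$.

For each cell $T$ we choose weights $\beta_i$ such that $\sigma_T=\sum_{x_i\in T}\beta_ib_i-\kappa\mathbf 1_T$ satisfies
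\begin{equation}\label{eq:moments}
\int p\,\sigma_T=0\qquad\text{for all polynomials $p$ of degree $\leq n$ on }T\cong[0,1]^n .
\end{equation}
To see that this is possible, let $p$ run through a fixed basis. By \eqref{eq:quad}, \eqref{eq:cellmass} and $\int d_ib_i\leq C\epsilon_i$,
\[
\int p\,b_i=\frac\Lambda2p(x_i)+O(a^{1/2}),\qquad\int_Tp\,\kappa=\Lambda\sum_{x_i\in T}p(x_i)+O(a).
\]
So \eqref{eq:moments} is an $O(a^{1/2})$ perturbation of a fixed surjective linear system solved by $(2,\dots,2)$. We take the solution nearest to $(2,\dots,2)$. It depends continuously on the parameters, and
\begin{equation}\label{eq:beta}
\beta_i=2+O(a^{1/2}),\qquad\beta_ib_i=(1+O(a^{1/2}))\zeta_iU_i .
\end{equation}
Finally, set
\[
\sigma=\sum_T\sigma_T,\qquad E=G\sigma,\qquad h=u_0-AV+E .
\]
Since $P=-L$, we have
\begin{equation}\label{eq:Ph}
Q_0+Ph=fe^{nu_0}\mathbf 1_K+\sum_i\beta_ib_i-\cR\sigma\quad\text{in }\Int\Omega^+ .
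\end{equation}

\begin{lemma}\label{lem:E}
The following hold uniformly for parameters in the box \eqref{eq:box}.
\begin{enumerate}
\item $\cR\sigma\to0$ in $C^\infty(\hat M)$, and $E\to0$ in $C^\infty_{\mathrm{loc}}(\Int K)$.
\item $E=\sum_i\beta_i\log^+\frac a{\epsilon_i+d_i}+O(1)$ on $\hat M$.
\item $E-E(x_i)=-\log(1+d_i^2/\epsilon_i^2)+o(1)$ on $B_i$.
\item $h$ satisfies \eqref{eq:hwall} on $W_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\int|\sigma_T|\leq C$. By \eqref{eq:moments} and Taylor's formula, $\int\sigma_T\omega_j=O(a^{n+1})$. Summing over the $O(a^{-n})$ cells gives $\cR\sigma=O(a)$. In the same way, \eqref{eq:Green} gives
\[
|\nabla^jG\sigma_T(x)|\leq C_ja^{n+1}d(x,T)^{-n-1-j}\qquad\text{if }d(x,T)\geq a .
\]
At most $C(r/a)^n$ cells meet a ball of radius $r\geq a$. Therefore
\begin{equation}\label{eq:far}
\sum_{T:\,d(x,T)\geq r}|\nabla^jG\sigma_T(x)|\leq C_j\,a\,r^{-1-j}\qquad(r\geq a),
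\end{equation}
which proves (1).

Only boundedly many cells satisfy $d(x,T)<a$. For these, we use $\int\sigma_T=0$ and $|\kappa|\leq Ca^{-n}$ to obtain
\begin{align*}
G\sigma_T(x)&=\frac2\Lambda\int\log\frac a{d(x,y)}\,\sigma_T(y)+O(1)\\
&=\sum_{x_i\in T}\beta_i\log\frac a{\epsilon_i+d_i(x)}+O(1).
\end{align*}
Together with \eqref{eq:far}, this proves (2).

By \eqref{eq:Green}, \eqref{eq:far} and the separation of the nodes, $|\nabla(E-\beta_iGb_i)|\leq C/a$ on $B_i$. So this function oscillates by $O(a^\tau)$ there. In normal coordinates at $x_i$, we have $d(x,y)=(1+o(1))|x-y|$ on $B_i$. Thus, for $x\in B_i$, \eqref{eq:Green} and \eqref{eq:beta} give
\[
E(x)-E(x_i)=\frac2\Lambda\int_{\R^n}\log\frac{|y|}{|x-y|}\,\big(1+O(a^{1/2})\big)\zeta_iU_i\,dy+o(1).
\]
By \eqref{eq:scales}, the term $O(a^{1/2})$ contributes $O(a^{1/2}\log(r_i/\epsilon_i))=o(1)$. Removing the cutoff $\zeta_i$ costs $O((\epsilon_i/r_i)^n)=o(1)$. The remaining integral equals $-\log(1+|x|^2/\epsilon_i^2)$, because the round metric is normal. This proves (3).

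Within distance $ca$ of $\partial\Omega$ we have $PE=-\kappa$, $|E|\leq C$ and $|\nabla^j\kappa|\leq C_ja^{-n}$. Interior estimates at scale $a$ give $|\nabla^jE|\leq C_ja^{-j}$ on $W_A$, which is (4).
\end{proof}

\begin{lemma}\label{lem:match}
For large $A$, the parameters can be chosen so that
\[
\beta_ib_i=(1+o(1))\,\zeta_ife^{nh}\qquad\text{for every node }x_i\in\Omega .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:E}(2),
\[
h(x_i)-\log\frac2{\epsilon_i}+\frac1n\log\frac{f(x_i)}{(n-1)!}=(\beta_i-1)\lambda_i-t_i+O(1).
\]
The left-hand side is continuous on the box \eqref{eq:box}. Since $t_i\geq s\to\infty$, it is negative on the face $\lambda_i=t_i/2$ and positive on the face $\lambda_i=2t_i$. By the Poincar\'e--Miranda theorem, all these functions vanish at some point of the box. There
\begin{equation}\label{eq:center}
f(x_i)e^{nh(x_i)}=(n-1)!\,(2/\epsilon_i)^n .
\end{equation}
The oscillation of $AV$ on $B_i$ is $o(1)$. For deep nodes this holds because $Ar_i\leq A^2e^{-s^2/2}$, and for the others it follows from \eqref{eq:shallow}. Now Lemma \ref{lem:E}(3) and \eqref{eq:center} give $fe^{nh}=(1+o(1))U_i$ on $B_i$. We conclude by \eqref{eq:beta}.
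\end{proof}

Fix these parameters. The curvature still missing away from the bubbles and the wall is
\[
\psi=\Big(1-\xi-\sum_i\zeta_i\Big)fe^{nh}\mathbf 1_\Omega-fe^{nu_0}\mathbf 1_K .
\]

\begin{lemma}\label{lem:psi}
As $A\to\infty$, we have $\|\psi\|_{L^1}\to0$ and $\|G\psi\|_{L^\infty}\to0$.
\end{lemma}

\begin{proof}
For a deep node $x_i$, let $\psi_i$ be the restriction of $\psi$ to $\{d_i\leq1/A\}$. It vanishes where $d_i\leq r_i=A\epsilon_i$. The function $AV$ has bounded oscillation on $\{d_i\leq1/A\}$, and $\beta_i\geq\frac32$. So Lemma \ref{lem:E}(2) and \eqref{eq:center} give, for $d_i\geq r_i$,
\[
|\psi_i|\leq C\epsilon_i^{-n}(\epsilon_i/d_i)^{3n/2}=CA^{-n/2}\,r_i^{-n}(r_i/d_i)^{3n/2}.
\]
Since $n\geq6$ and $\log(1/r_i)\leq CA$, it follows that $\|\psi_i\|_{L^1}\leq CA^{-3}$ and $\|G\psi_i\|_{L^\infty}\leq CA^{-2}$. There are $O(A)$ nodes, so the total contribution of the $\psi_i$ tends to zero.

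Let $\psi_0=\psi-\sum\psi_i$. As $G$ is bounded from $L^2$ to $L^\infty$, it remains to show that $\|\psi_0\|_{L^2}\to0$. We consider three regions.

On $K$ we have $\psi_0=fe^{nu_0}(e^{nE}-1)$. By Lemma \ref{lem:E}, this is bounded and tends to zero in $\Int K$.

Suppose that $AV(x)\geq s^2/2$ and $\psi_0(x)\neq0$. Then $d_i(x)\geq1/A$ for all $i$, so $E(x)\leq Cs$. Hence $|\psi_0(x)|\leq Ce^{Cs-ns^2/2}\to0$.

Finally, suppose that $0<AV(x)<s^2/2$ and $\psi_0(x)\neq0$. Then $x\notin W_A$, since otherwise $\xi(x)=1$. By \eqref{eq:shallow}, $d(x,K)\leq Cas$, and no deep node lies within $a^{1+\tau}$ of $x$. Neither does any other node, since $\psi_0(x)\neq0$. At most one node lies within $ca$ of $x$, so Lemma \ref{lem:E}(2) gives $E(x)\leq3\tau s+C$. This region therefore contributes at most $Cs\,a^{1-6n\tau}=Cs\,a^{1/4}$ to $\int\psi_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
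\emph{Odd $m$.} Apply Lemma \ref{lem:wall} to $h$. Set $K'=K_A$, and near $K'$ define
\[
u=h+G\psi-\xi\Theta .
\]
By \eqref{eq:Ph}, on $K'$ we have
\[
Q_0+Pu=\Big(1-\xi-\sum_i\zeta_i\Big)fe^{nh}+\sum_i\beta_ib_i+L(\xi\Theta)-\cR(\sigma+\psi).
\]
Nodes outside $\Omega$ contribute nothing to the sums on $K'$. The last term tends to zero, and on $K'$ it is supported in $K$, where $h$ is bounded. By \eqref{eq:LTheta} and Lemma \ref{lem:match}, the right-hand side is therefore $(1+o(1))fe^{nh}$. Lemma \ref{lem:psi} now gives
\[
Q[u]=(1+o(1))\,fe^{n\xi\Theta}\quad\text{on }K' .
\]
Here $0\leq\xi\Theta\leq\eta$, and $\xi=0$ on $D$. By \eqref{eq:f} and the choice of $\eta$, we obtain $f_1<Q[u]<f_2$ on $K'$ for large $A$. Moreover $u\geq h-1$, so (2) holds with $\ell=(\eta/\max_Nf_2)^{1/n}$.

On $K$ we have $u-u_0=E+G\psi$. This tends to zero in $C^n_{\mathrm{loc}}(\Int K)$, by Lemmas \ref{lem:E}(1) and \ref{lem:psi} and interior estimates. For large $A$, a fixed cutoff therefore lets us arrange $u=u_0$ on $K^\circ$ while keeping the strict inequalities.

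Fix such an $A$. The function $u$ is smooth off $\partial K$. Near $\partial K$ we have $h\in C^1$ and $Q_0+Pu=fe^{nh}$, so $u\in C^n$. A $C^n$-small smoothing near $\partial K$, followed by a smooth extension from $K'$ to $M$, finishes this case.

\emph{Even $m$.} Now $P=L$. Take any $D'\subset\Int N$, and take $\Omega$ and $V$ from Lemma \ref{lem:V}. Apply Lemma \ref{lem:wall} with $h=u_0-AV$, $f\equiv2\max_Nf_1$ and $\eta=\frac12$. Set $K'=K_A$ and $u=h-\xi\Theta$. Then $u=u_0$ on $K$, and
\[
-(Q_0+Pu)\geq cA-C+(\xi+o(1))fe^{nh}\quad\text{on }K'\setminus K .
\]
On $\Omega\setminus K$ we have $u\leq h\leq C$. On $K'\setminus\Omega$ we have $u\leq h$ and $\xi=1$. In both regions the right-hand side exceeds $f_1e^{nu}+1$ for large $A$.

Thus $u\in W^{n,\infty}$ is smooth off $\partial K$, and it satisfies $-(Q_0+Pu)>f_1e^{nu}$ almost everywhere on $K'$ with a positive margin. This inequality is linear in the derivatives of order $n$, with continuous coefficients, and the lower derivatives of $u$ are continuous. So it is preserved when $u$ is mollified near $\partial K$ in local charts. Lemma \ref{lem:wall} gives (2) with $\ell=(4\max_Nf_1)^{-1/n}$.
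\end{proof}

\section{A Bonnet--Myers type theorem}\label{sec:BM}

In this section we work on $\R^n$ and prove Theorem \ref{thm:rigid}. Now $B_R$ denotes the ball of radius $R$ about the origin, and $\bar u(r)$ is the mean of $u$ over $\partial B_r$. Put
\[
\mu=\Delta^mu=(-1)^mQ_ge^{nu},\qquad\Gamma(x)=(-1)^m\frac2\Lambda\log\frac1{|x|},
\]
so that $\Delta^m\Gamma=\delta_0$. We assume that
\begin{equation}\label{eq:hyp}
\mu(x)\geq e^{nu(x)-\omega(|x|)}\qquad\text{for }|x|\geq r_0,
\end{equation}
where $\omega\geq0$ is nondecreasing and $\omega(r)=o(r^2)$.

For $1\leq j\leq n-1$, the distribution $\Delta^m\big(\zeta(|x|/R)\nabla^j\Gamma\big)-\nabla^j\delta_0$ is a function of size $O(R^{-j-n})$ supported in $\overline{B_{2R}}$. Hence
\begin{equation}\label{eq:rep}
\nabla^ju(x)=\int\zeta\Big(\frac{|x-y|}R\Big)\nabla^j\Gamma(x-y)\mu(y)\,dy+O\Big(R^{-j-n}\int_{x+B_{2R}}|u|\Big).
\end{equation}
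The first lemma uses spherical means in the manner of \cite{Lin,WX}. It does not require completeness.

\begin{lemma}\label{lem:apriori}
Under \eqref{eq:hyp}, we have
\begin{equation}\label{eq:apriori}
\int_{\R^n}\frac{|\mu(y)|}{(1+|y|)^{n-2}}\,dy<\infty,\qquad\int_{B_R}u^+=o(R^{n+2}).
\end{equation}
Moreover, $\nabla^{n-1}u=(\nabla^{n-1}\Gamma)*\mu$, and
\begin{equation}\label{eq:top}
-\Delta^{m-1}u(x)=c_0+c_n\int_{\R^n}|x-y|^{2-n}\mu(y)\,dy
\end{equation}
for some constant $c_0\geq0$, where $c_n^{-1}=(n-2)|\Sph^{n-1}|$.
\end{lemma}

\begin{proof}
Since $\mu\geq0$ near infinity, the quantity
\[
\Delta^{m-1}\bar u(r)=\Delta^{m-1}u(0)+c_n\int_{B_r}(|y|^{2-n}-r^{2-n})\mu(y)\,dy
\]
has a limit in $(-\infty,\infty]$. Suppose that the limit is positive. Integration gives $\bar u\geq cr^{n-2}\geq cr^2$ for large $r$. By Jensen's inequality, $\Delta^m\bar u\geq e^{n\bar u-\omega}\geq\bar u^2$ for large $r$. If $\chi$ is a distant translate of a fixed cutoff function, then
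\[
\int\bar u^2\chi^{2n}\leq\int\bar u\,\Delta^m(\chi^{2n})\leq C\int\bar u\chi^n\leq C\Big(\int\bar u^2\chi^{2n}\Big)^{1/2}.
\]
This contradicts $\bar u\to\infty$. So the limit is a number $-c_0\leq0$. This gives the first part of \eqref{eq:apriori}, and also $\bar u=O(r^{n-2})$.

By \eqref{eq:hyp}, $\int_{B_R}e^{nu}\leq CR^{n-2}e^{\omega(R)}$, and Jensen's inequality yields the second part of \eqref{eq:apriori}. Since $|u|=2u^+-u$, we get $\int_{B_R}|u|=O(R^{2n-2})$. Letting $R\to\infty$ in \eqref{eq:rep} with $j=n-1$ gives the formula for $\nabla^{n-1}u$. It follows that $\nabla^{n-2}u-(\nabla^{n-2}\Gamma)*\mu$ is constant. So \eqref{eq:top} holds with some constant, and taking spherical means identifies it as $c_0$.
\end{proof}

\begin{lemma}\label{lem:ray}
Suppose that \eqref{eq:hyp} holds with $\omega=0$, and that $\bar u(r)\leq-cr^2$ for some $c>0$ and all large $r$. Then almost every ray from the origin has finite $g$-length.
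\end{lemma}

\begin{proof}
For large $R$, put
\[
U(x)=u(Rx)+\log R,\qquad w=\int_{\R^n}\min\{1,R/|y|\}^{n-2}|\mu(y)|\,dy .
\]
By \eqref{eq:apriori}, $c\leq w\leq CR^{n-2}$. By \eqref{eq:hyp} and Lemma \ref{lem:apriori},
\begin{equation}\label{eq:scaled}
\int_{B_2}\big(e^{nU}+|\nabla^{n-1}U|\big)\leq Cw,\qquad-\Delta^{m-1}U\geq cw-C\ \text{ on }B_2\setminus B_1 .
\end{equation}
In particular, $|B_2\cap\{U\geq2\log R\}|\leq CR^{-n}$. Let $\Sigma=\{x\in B_2\setminus B_1:U(x)\geq-\log R\}$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_{B_2\setminus B_1}e^U\leq\frac CR+C\big(w\,|\Sigma|^{n-1}\big)^{1/n}.
\end{equation}
We estimate $|\Sigma|$ in two cases.

\emph{Case 1: $w\geq R^{1/2}$.} By \eqref{eq:scaled} and polarization, at every point of $B_2\setminus B_1$ we have $|\partial_e^{n-2}U|\geq2c_1w$ for some $e$ in a fixed finite set of unit vectors. Consider a chord $J$ of $B_2$ parallel to $e$. The points of $J$ where this inequality holds are covered by at most $1+Cw^{-1}\int_J|\nabla^{n-1}U|$ intervals on which $|\partial_e^{n-2}U|\geq c_1w$.

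We use the classical sublevel estimate (see \cite{CCW}): if $|F^{(j)}|\geq b$ on an interval, then $|\{|F|\leq t\}|\leq C_j(t/b)^{1/j}$ on that interval. Apply it with $t=2\log R$, integrate over the chords, and use \eqref{eq:scaled}. This gives $|\Sigma|\leq C(w^{-1}\log R)^{1/(n-2)}$. Hence
\[
w\,|\Sigma|^{n-1}\leq C(\log R)^2w^{-\frac1{n-2}}\leq C(\log R)^2R^{-\frac1{2(n-2)}}.
\]

\emph{Case 2: $w<R^{1/2}$.} By Poincar\'e's inequality, there is a polynomial $p$ of degree at most $n-2$ with $\int_{B_2}|U-p|\leq CR^{1/2}$. Since $\int_{B_2}U\leq-cR^2$, we have $\sup_{B_2}|p|\geq cR^2$. The Remez inequality \cite{BG} gives
\[
|B_2\cap\{|p|\leq2R\}|\leq C\big(R/\sup\nolimits_{B_2}|p|\big)^{\frac1{n-2}}\leq CR^{-\frac1{n-2}}.
\]
Also $|B_2\cap\{|U-p|\geq R\}|\leq CR^{-1/2}$. Thus $|\Sigma|\leq CR^{-1/(n-2)}$, and $w|\Sigma|^{n-1}\leq CR^{-1/2}$.

In both cases, \eqref{eq:holder} gives
\[
\int_{\Sph^{n-1}}\int_R^{2R}e^{u(r\theta)}\,dr\,d\theta\leq CR^{-\varepsilon}
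\]
for some $\varepsilon=\varepsilon(n)>0$. Summing over $R=2^j$ proves the lemma.
\end{proof}

The next lemma rests on the fact that $\log|x-y|$ is subharmonic on every two-plane. A related positivity result for sectional curvature is proved in \cite{LX}.

\begin{lemma}\label{lem:planes}
Let $m$ be even and $g$ complete. Suppose that $\mu\geq0$ near infinity, that $\int(1+|y|)^{-2}|\mu|<\infty$, and that $\nabla^2u=\mathsf B+(\nabla^2\Gamma)*\mu$ for a constant symmetric matrix $\mathsf B$ with $\tr\mathsf B\leq0$. Then $\mu\in L^1$, $\int\mu\leq\Lambda/2$, and $g$ is normal.
\end{lemma}

\begin{proof}
Let $\Pi$ be a two-plane through the origin with $\tr_\Pi\mathsf B\leq0$; at least one exists. Write $y^\perp$ for the component of $y$ normal to $\Pi$. The metric induced on $\Pi$ is complete, and its curvature measure has density
\[
-\Delta_\Pi u(x)=-\tr_\Pi\mathsf B+\frac2\Lambda\int_{\R^n}\frac{2|y^\perp|^2}{|x-y|^4}\,\mu(y)\,dy .
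\]
For $y\notin\Pi$ we have $\int_\Pi2|y^\perp|^2|x-y|^{-4}dx=2\pi$. So the negative part of the curvature is integrable. By Huber's theorem \cite{Huber}, a complete plane with this property has total curvature at most $2\pi$. Therefore $\tr_\Pi\mathsf B=0$, $\mu\in L^1$ and $\int\mu\leq\Lambda/2$.

We have shown that no sum of two eigenvalues of $\mathsf B$ is negative. Since $\tr\mathsf B\leq0$ and $n\geq3$, this forces $\mathsf B=0$. Thus $\nabla u=b+(\nabla\Gamma)*\mu$ for some $b\in\R^n$, and $\int_{B_R}|\nabla u-b|\leq CR^{n-1}$. It follows that $\int_1^\infty|\nabla u(r\theta)-b|\,r^{-1/2}dr<\infty$ for almost every $\theta$. For such $\theta$ we have $u(r\theta)=r\,b\cdot\theta+O(\sqrt r)$. Completeness forces $b=0$, so $g$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
In (3), condition \eqref{eq:hyp} holds and $n-2=2$. Lemma \ref{lem:apriori} supplies the hypotheses of Lemma \ref{lem:planes}, with $\tr\mathsf B=-c_0$. Since $\Lambda=16\pi^2$, this proves (3).

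Suppose that (1) or (2) fails. After scaling the metric, we have $\mu\geq e^{nu}$ near infinity in case (1), and everywhere in case (2). If a radial function has a Laplacian of one sign near infinity, then it is eventually monotone, and so it is eventually of one sign. Starting from $\Delta^m\bar u>0$, we find by induction that $\Delta\bar u$ has a limit. By \eqref{eq:apriori} the limit is not positive, and by Lemma \ref{lem:ray} it is not negative. Hence $\bar u=o(r^2)$, and \eqref{eq:apriori} gives $\int_{B_R}|u|=o(R^{n+2})$.

Now use \eqref{eq:rep} with $j=2$. Its trace at $x=0$ shows that $\int|y|^{-2}|\mu|<\infty$. Letting $R\to\infty$ then gives $\nabla^2u=(\nabla^2\Gamma)*\mu$.

In case (2), $m$ is odd and $\Delta\Gamma>0$. So $u$ is subharmonic and $\bar u\geq u(0)$. By Jensen's inequality $\int_{B_R}\mu\geq cR^n$, which contradicts \eqref{eq:apriori}.

In case (1), Lemma \ref{lem:planes} shows that $g$ is normal with $\int\mu\leq\Lambda/2$, and we finish as in \cite{Li24}. We have $|x-y|\leq|x|(1+|y|)$ for $|x|\geq1$, and $\mu^-$ has compact support. Hence $u(x)\geq-\log|x|-C$ near infinity. So $\mu\geq c|x|^{-n}$ near infinity, which contradicts $\mu\in L^1$.
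\end{proof}

\begin{rem}\label{rem:sharp}
Fix $\delta>0$, and let $u=\frac\delta4|x|^2-\sqrt{1+|x|^2}$ on $\R^4$. The metric is complete, and $\Delta^2u\sim3|x|^{-3}$ at infinity. Thus $Q_g\geq e^{-\delta|x|^2}$ near infinity, while the total Q-curvature is infinite. So no single $\delta$ suffices in Theorem \ref{thm:rigid}(3).
\end{rem}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
Exhaust $M$ by admissible sets $N_j$ with $N_j\subset\Int N_{j+1}$. Start with a function that is good on a small ball in $\Int N_1$.

Suppose that we have a function that is good on an admissible set $K\subset\Int N_j$. Let $\ell$ be the constant of Theorem \ref{thm:step} for $N=N_{j+1}$, and apply that theorem $\lceil1/\ell\rceil$ times in succession. The first time we take $D=N_j$. Each later time, $K$ is the set just produced and $D$ is this set with a thin collar. We obtain a function that is good on an admissible set between $N_j$ and $\Int N_{j+1}$. Every curve from $N_j$ to the boundary of this set crosses $\lceil1/\ell\rceil$ disjoint walls, so it has length at least $1$.

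No step changes the function on the set produced by the previous step. Hence the functions stabilize on compact sets, and the limit $u\in C^\infty(M)$ is good everywhere. For all large $j$, a divergent curve contains an arc from $\partial N_j$ to $\partial N_{j+1}$ lying between these two hypersurfaces. So it has infinite length, and $e^{2u}g_0$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geq4$, combine Theorems \ref{thm:flex} and \ref{thm:rigid}. For $n=2$, the two cases are excluded by the Bonnet--Myers theorem and the Ahlfors--Schwarz lemma.
\end{proof}

To pass from approximate to exact prescription, we adapt the method of Kazdan and Warner \cite{KW75} to an exhaustion. In the next lemma, $Q[u]=e^{-nu}(-\Delta)^mu$.

\begin{lemma}\label{lem:KW}
Let $f,u_0\in C^\infty(\R^n)$ and $0=\rho_0<\rho_1<\cdots\to\infty$. Put
\[
S_j=\{\rho_{j-1}\leq|x|\leq\rho_j\},\qquad I_j=\big(\min_{S_j}f,\ \max_{S_j}f\big).
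\]
If $Q[u_0](S_j)\subset I_j$ for all $j\geq1$, then there are a diffeomorphism $\varphi$ and a smooth function $u$ with $|u-u_0|\leq1$ and $Q[u]=f\circ\varphi$.
\end{lemma}

\begin{proof}
We first note that for a ball $B$ and a function $v\in C^\infty(\overline B)$, the operator $(-\Delta)^m-v:W^{n,2}(B)\to L^2(B)$ is onto. Its range has finite codimension, by the theory of the Dirichlet problem, and so it is closed. A function $z$ orthogonal to the range, extended by zero, solves $(-\Delta)^mz=vz$ on $\R^n$ and lies in $W^{n,2}(\R^n)$. Iterating the elementary Carleman inequality $t\|e^{tx_1}z\|_{L^2}\leq C\|e^{tx_1}\Delta z\|_{L^2}$, valid for functions supported in $\overline B$, and letting $t\to\infty$ gives $z=0$.

We construct smooth functions $u_j$ and diffeomorphisms $\varphi_j$, with $\varphi_j$ compactly supported in $B_{\rho_j}$, such that $Q[u_j]=f\circ\varphi_j$ on $B_{\rho_j}$ and
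\[
Q[u_j](S_{j+1})\subset\overline{I_{j+1}},\qquad Q[u_j](S_i)\subset I_i\quad(i\geq j+2).
\]
This holds for $j=0$. Assume that it holds for $j-1$.

Fill most of the measure of $\Int S_j$ by finitely many disjoint closed balls, on each of which $Q[u_{j-1}]$ is nearly constant. A diffeomorphism compactly supported in $\Int S_j$ moves each of them into a small ball where $f$ is close to that constant. Combining it with $\varphi_{j-1}$ gives $\varphi_j$. Set
\[
F=\chi\,f\circ\varphi_j+(1-\chi)Q[u_{j-1}],
\]
where $0\leq\chi\leq1$ equals $1$ on $B_{\rho_j}$ and is supported in a slightly larger ball. Then $F(S_{j+1})\subset\overline{I_{j+1}}$, and $\|F-Q[u_{j-1}]\|_{L^2}$ can be made as small as we wish.

By the surjectivity above and the implicit function theorem, we can solve $Q[u_{j-1}+w]=F$ on $B_{\rho_{j+3}}$ with $w$ small in $W^{n,2}\subset C^0$. The solution is smooth. It is also small in $C^n(S_{j+2})$, because $F=Q[u_{j-1}]$ near $S_{j+2}$. Put $u_j=u_{j-1}+\tilde\chi w$, where $\tilde\chi\in C_c^\infty(B_{\rho_{j+2}})$ equals $1$ on $B_{\rho_{j+1}}$. This completes the induction, and we may require that $u_j-u_{j-1}$ have norm at most $2^{-j}$ in both $C^0$ and $W^{n,2}$.

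The $\varphi_j$ stabilize to a diffeomorphism $\varphi$ that preserves each $S_j$. The limit $u$ of the $u_j$ solves $Q[u]=f\circ\varphi$, and it is smooth by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KW}]
If $e^{2u_0}|dx|^2$ is complete, then so is the metric given by Lemma \ref{lem:KW}. We are also free to compose $f$ with a diffeomorphism beforehand.

(1) Necessity follows from Theorem \ref{thm:rigid}(1). Conversely, suppose that $\inf f=0$. Take $\rho_j=j$ and $u_0=c-\frac14\log(1+|x|^2)$. This metric is complete, and $Q[u_0]$ is a positive multiple of $e^{-nc}(1+|x|^2)^{-3n/4}$. Choose $c$ so that $\max Q[u_0]<\min_{\overline{B_1}}f$. Since $f>0$ and $\inf f=0$, there are distinct points $p_j,q_j\to\infty$ with
\[
f(p_j)<Q[u_0]<f(q_j)\quad\text{on }S_j .
\]
A diffeomorphism supported near a locally finite family of disjoint arcs moves $p_j$ and $q_j$ into $S_j$ for all $j$. After this change, Lemma \ref{lem:KW} applies.

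(2) There are regular points $p_j$ of $f$ such that $\rho_j=|p_j|>0$ increases strictly to infinity. After a diffeomorphism supported near these points, $f$ is nonconstant on each sphere $\partial B_{\rho_j}$. So we can choose numbers $c_j\in I_j\cap I_{j+1}$ for $j\geq1$. Put $c_0=c_1$, and let $f_*$ be the radial function that interpolates linearly between the values $c_j$ at $|x|=\rho_j$. Then $f_*(S_j)\subset I_j$ for all $j$.

Choose continuous functions $0<f_1<f_*<f_2$ whose values on each $S_j$ still lie in $I_j$. Theorem \ref{thm:flex}(1) provides a complete metric $e^{2u_0}|dx|^2$ with $f_1<Q[u_0]<f_2$, and Lemma \ref{lem:KW} completes the proof.
\end{proof}

\end{document}
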